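\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\lh}{\widehat{\lambda}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\den}{\operatorname{den}}
\renewcommand{\arraystretch}{1.25}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp forms of Lang's conjecture]{Sharp forms of Lang's conjecture for $y^{2}=x^{3}+b$ and for elliptic curves with integral $j$-invariant}
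\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best possible constants in all cases of Voutier and Yabuta's lower bound for the canonical height on $y^{2}=x^{3}+b$, and we obtain the best possible bound valid for these curves over all number fields at once. We then prove Lang's conjecture with the coefficient $1/192$ for all elliptic curves over $\bbQ$ with integral $j$-invariant. Any larger coefficient would contradict the $abc$ conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $\bbK$. The canonical height $\hh$, normalised as in Section~2, vanishes on the torsion points of $E(\bbK)$ and is positive elsewhere. Lang \cite[p.~92]{Lang} predicted that its least positive value grows with the minimal discriminant $\cD_{E/\bbK}$.

\begin{conjecture}[Lang]
\label{conj:lang}
For each degree $[\bbK:\bbQ]$ there are $C_{1}>0$ and $C_{2}$ such that
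\[
\hh(P) \geq C_{1}\log \cN_{\bbK/\bbQ}\left(\cD_{E/\bbK}\right)+C_{2}
\]
whenever $P \in E(\bbK)$ has infinite order.
\end{conjecture}

Silverman \cite{Silv1} proved such an inequality for curves with integral $j$-invariant, and Gross and Silverman \cite{GS} made it explicit. Hindry and Silverman \cite{HS} treated curves of bounded Szpiro ratio, with later refinements by David \cite{David} and Petsche \cite{Petsche}. The resulting values of $C_{1}$ are very small and decrease with the degree. For the Mordell curves $E_{b}: y^{2}=x^{3}+b$ over $\bbQ$, for instance, \cite{GS} gives $C_{1}=3\cdot 10^{-14}$ (see \cite[Section~1.1]{VY}). Our aim is to find the true constants, first for $j=0$ and then for all integral $j$.

\subsection{Mordell curves}

Following work of Krir \cite{Krir}, Voutier and Yabuta \cite[Theorem~1.2]{VY} gave eight lower bounds for $\hh$ on $E_{b}(\bbQ)$, according to the sign of $b$ and the Tamagawa indices $c_{p}=[E_{b}(\bbQ_{p}):E_{b,0}(\bbQ_{p})]$. Two of them are best possible. The other six contain numerical error terms, which their examples suggested should be unnecessary. Zhao \cite{Zhao} later recovered the coefficient $1/36$ below by working with the function $x^{3}/y^{2}$, without computing a constant term. We remove all six error terms.

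For $\tau\in\bbC$, choose $P\in E_{1}(\bbC)$ with $x(P)^{3}=\tau$. In terms of the archimedean local height, put
\[
G(\tau)=\lh_{\infty}(P)+\tfrac{1}{12}\log 432,
\qquad
F(\tau)=G(\tau)-\tfrac{1}{36}\log\left|\tau^{2}(\tau+1)^{3}\right|.
\]
Let $\kappa_{-}$ and $\kappa_{+}$ be the minima of $F$ on the half-lines $\tau<-1$ and $\tau>-1$. Lemma~\ref{lem:F} expresses $F$ as a rapidly convergent series and shows that
\begin{equation}
\label{eq:kappa}
0.19266<\kappa_{-}<0.19272, \qquad 0.19152<\kappa_{+}<0.19158.
\end{equation}

\begin{theorem}
\label{thm:mordell}
Suppose that $b\in\bbZ$ is sixth-power-free and that $P\in E_{b}(\bbQ)$ has infinite order.

\noindent
{\rm (a)} If $c_{p}=1$ for every $p>3$, then
\[
\hh(P)>\frac{1}{6}\log|b|-
\begin{cases}
\log 2+\frac12\log 3 & \text{if $b<0$,}\\
\frac23\log 2+\frac34\log 3 & \text{if $b>0$.}
\end{cases}
\]
{\rm (b)} If $c_{p}\mid 4$ for every $p>3$, then
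\[
\hh(P)>\frac{1}{24}\log|b|-
\begin{cases}
\frac14\log 2+\frac{5}{48}\log 3 & \text{if $b<0$,}\\
\frac16\log 2+\frac16\log 3 & \text{if $b>0$.}
\end{cases}
\]
{\rm (c)} If $c_{p}\mid 3$ for every $p>3$, then
\[
\hh(P)>\frac{1}{18}\log|b|-
\begin{cases}
\frac29\log 2+\frac14\log 3 & \text{if $b<0$,}\\
\frac13\log 2+\frac16\log 3 & \text{if $b>0$.}
\end{cases}
\]
{\rm (d)} With no condition on the $c_{p}$,
\[
\hh(P)\geq\frac{1}{36}\log|b|-\frac13\log 2-\frac16\log 3+
\begin{cases}
\kappa_{-} & \text{if $b<0$,}\\
\kappa_{+} & \text{if $b>0$.}
\end{cases}
\]
All eight inequalities are best possible: in each case the difference between the two sides tends to $0$ along a sequence with $|b|\to\infty$.
\end{theorem}

\begin{remark}
Parts (a) and (b) for $b<0$ are due to Voutier and Yabuta. To within $10^{-4}$, the constant terms in (d) are $-0.2215$ and $-0.2226$, in place of their $-0.2247$ and $-0.2262$. The number $0.19155\ldots$, which the introduction of \cite{VY} attaches to $b<0$, belongs to $b>0$.
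\end{remark}

Once it is expressed through the minimal discriminant, the sharp bound over $\bbQ$ holds over every number field, with no loss as the degree grows.

\begin{theorem}
\label{thm:fields}
Let $\bbK$ be any number field, let $E/\bbK$ have $j$-invariant $0$ and let $P\in E(\bbK)$ have infinite order. Then
\[
\hh(P)\geq\frac{\log\cN_{\bbK/\bbQ}\left(\cD_{E/\bbK}\right)}{72[\bbK:\bbQ]}
+\kappa_{+}-\frac29\log 2-\frac{5}{24}\log 3.
\]
The coefficient $1/72$ is best possible for each $\bbK$. The constant term, $-0.1913\ldots$, is best possible for $\bbK=\bbQ$.
\end{theorem}

\subsection{Curves with integral $j$-invariant}

We next drop the hypothesis $j=0$. Write $\den(j)$ for the denominator of $j\in\bbQ$.

\begin{theorem}
\label{thm:integral}
Let $E/\bbQ$ be an elliptic curve with invariant $j$ and let $P\in E(\bbQ)$ have infinite order.

\noindent
{\rm (a)} For an absolute constant $C$,
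\[
\hh(P)\geq\frac{1}{192}\log\left|\cD_{E/\bbQ}\right|-C\log(2\den(j)).
\]
{\rm (b)} For each $\epsilon>0$ and a constant $C(\epsilon)$ depending only on $\epsilon$,
\[
\hh(P)\geq\left(\frac{1}{96}-\epsilon\right)h(j)-C(\epsilon)\log(2\den(j)).
\]
\end{theorem}

In particular, Conjecture~\ref{conj:lang} holds with $C_{1}=1/192$ for all $E/\bbQ$ with $j\in\bbZ$.

\begin{theorem}
\label{thm:sharp}
{\rm (a)} There is a sequence of curves $E/\bbQ$ with $j\in\bbZ$ and $|j|\to\infty$, carrying rational points with $\hh(P)=\frac{1}{96}\log|j|+O(1)$.

\noindent
{\rm (b)} If the $abc$ conjecture holds, then $\hh(P)/\log|\cD_{E/\bbQ}|\to 1/192$ along this sequence.

\noindent
{\rm (c)} Unconditionally, there is a sequence with $j\in\bbZ$ along which $|\cD_{E/\bbQ}|\to\infty$ and $\hh(P)/\log|\cD_{E/\bbQ}|\to 1/160$.
\end{theorem}

\begin{remark}
Thus $1/96$ is best possible. Without $abc$, we know only that the best $C_{1}$ for integral $j$ lies in $[1/192,1/160]$; the conjecture serves only to exclude large square factors in three Pell sequences. We have not computed $C$, and Theorem~\ref{thm:integral} says nothing when $\den(j)$ is large.
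\end{remark}

Like \cite{VY}, we decompose $\hh$ into local heights. For Theorems~\ref{thm:mordell} and~\ref{thm:fields}, we replace the truncated Tate series used there by the $\sigma$-function and multiplication by $\sqrt{-3}$. The proof of Theorem~\ref{thm:integral} begins by combining information from small multiples of $P$, as in \cite{HS} and in Elkies' work on elliptic surfaces \cite{Elkies}. This leaves a range of positions of $P$ in $E(\bbC)$ untreated. An auxiliary polynomial confines any sequence of exceptions to an algebraic curve. Runge's method and a discriminant estimate then show that this curve has degree $5$ or $9$ over the $j$-line, and we exclude both degrees.

\section{Notation}

Let $h$ be the absolute logarithmic height, and let $\hh(P)=\frac12\lim 4^{-n}h(x([2^{n}]P))$. Each absolute value $|\cdot|_{v}$ on $\bbK$ extends a standard one on $\bbQ$, and $n_{v}$ is its local degree. We use the local heights $\lh_{v}$ of \cite[Theorems~VI.1.1 and~VI.2.1]{Silv3}. They are unchanged by isomorphisms and by field extensions, and
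\[
\hh(P)=\frac{1}{[\bbK:\bbQ]}\sum_{v}n_{v}\lh_{v}(P).
\]
On a curve $y^{2}=x^{3}+Ax+B$, with $\Delta=-16(4A^{3}+27B^{2})$, they satisfy
\begin{equation}
\label{eq:dup}
\lh_{v}([2]P)=4\lh_{v}(P)-\log|2y|_{v}+\tfrac14\log|\Delta|_{v}.
\end{equation}
For nonarchimedean $v$ and any $v$-integral Weierstrass equation, Tate's estimate \cite[Theorem~4.1]{Silv2} states that
\begin{equation}
\label{eq:tate}
-\tfrac{1}{24}\log^{+}|j|_{v}\leq\lh_{v}(P)-\tfrac12\log^{+}|x|_{v}\leq-\tfrac{1}{12}\log|\Delta|_{v}.
\end{equation}

For $P=(x,y)$ on $E_{b}$, we put $\tau=\tau(P)=x^{3}/b$, so that $\tau+1=y^{2}/b$. If $P$ has infinite order, then $\tau\neq 0,-1$. Over $\bbR$, the sign of $\tau+1$ is that of $b$.

The following notation is needed only for Theorems~\ref{thm:integral} and~\ref{thm:sharp}. For a rational point $P=(x,y)$ on $E: y^{2}=x^{3}+Ax+B$ with $(x,A)\neq(0,0)$, put
\begin{align*}
\|E\|_{v}&=\max\left\{|A|_{v}^{1/2},|B|_{v}^{1/3}\right\}, &
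\|P\|_{v}&=\max\left\{|x|_{v},\|E\|_{v}\right\},\\
H_{v}&=\frac12\log\frac{\|P\|_{v}}{\|E\|_{v}}, &
\Gamma_{v}&=-\log\max\left\{\frac{|x|_{v}}{\|P\|_{v}},\frac{|A|_{v}^{2}}{\|P\|_{v}^{4}}\right\}.
\end{align*}
Both $H_{v}$ and $\Gamma_{v}$ are non-negative and independent of the scaling of the equation. Let $H=\sum_{v}H_{v}$, $\Gamma=\sum_{v}\Gamma_{v}$ and $J=6\sum_{v}\log\|E\|_{v}$. In terms of projective heights,
\begin{equation}
\label{eq:weil}
\begin{gathered}
J=h(A^{3}:B^{2}),\qquad 12H+J=h(x^{6}:A^{3}:B^{2}),\\
\Gamma=\tfrac23h(x^{6}:A^{3}:B^{2})-h(x^{4}:Bx:A^{2}).
\end{gathered}
\end{equation}
We write $\cE=\log(2\den(j))$. Then $J=h(j)+O(1)=\log^{+}|j|+O(\cE)$.

Finally we define a parameter $t\in[0,1/2]$. If $|j|\leq10^{4}$, let $t=0$. Otherwise write
\[
(x,A,B)=\left(\mu\xi,-3\mu^{2}k,2\mu^{3}k\right),
\qquad \mu=-\frac{3B}{2A},\qquad k=\frac{j}{j-1728},
\]
and define $t$ by
\[
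|j|^{-t}=\min\left\{1,\max\left\{|\xi-1|,|j|^{-1/2}\right\}\right\}.
\]
Note that $|k-1|\asymp|j|^{-1}$. We let $\mathbf{B}_{2}(t)=t^{2}-t+1/6$.

\section{Archimedean Estimates}

\subsection{$j=0$}

The period lattice of $dx/2y$ on $E_{1}$ is $L=i\omega\bbZ[e^{2\pi i/3}]$, where
$\omega=\int_{1}^{\infty}(x^{3}-1)^{-1/2}dx=2.4286506\ldots$, and we have $x=\wp(z)$ and $2y=\wp'(z)$. By the symmetry of $L$ and Legendre's relation, the quasi-period map is $z\mapsto\eta\bar{z}$ with $\eta=2\pi/(\sqrt3\,\omega^{2})=0.615019\ldots$. So \cite[Theorem~VI.3.2]{Silv3} gives
\begin{equation}
\label{eq:sigma}
\widetilde{G}(z):=G\left(\wp(z)^{3}\right)=\frac{\eta}{2}|z|^{2}-\log|\sigma(z)|.
\end{equation}
The half-line $\tau\geq-1$ is parametrised by $z=s$ with $0<s\leq\sqrt3\,\omega/2$, and the half-line $\tau\leq-1$ by $z=is$ with $0<s\leq\omega/2$. Up to normalisation, $\widetilde G$ is the Green function of the hexagonal torus, whose critical points are known (see \cite{LW}). We prove directly what we need.

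\begin{lemma}
\label{lem:G}
{\rm (a)} Let $R(\tau)=-(\tau+4)^{3}/(27\tau^{2})$. For $\tau\neq0$,
\[
G(\tau)-\tfrac19\log|\tau|=\tfrac13G(R(\tau))+\tfrac16\log 3.
\]
{\rm (b)} For $\tau\geq-1$, we have $G(\tau)\geq\frac13\log2$, with equality exactly at $\tau=0$. For $\tau\leq-1$, we have $G(\tau)\geq\frac14\log3$, with equality exactly at $\tau=-1$.
\end{lemma}

\begin{proof}
(a) Multiplication by $\sqrt{-3}$ on $E_{1}$ sends $x$ to $-(x^{3}+4)/(3x^{2})$, and hence $\tau$ to $R(\tau)$. By \eqref{eq:sigma}, the periodic function $\widetilde{G}(\sqrt{-3}\,z)-3\widetilde{G}(z)+\log|\wp(z)|$ is harmonic and its singularities cancel. It is therefore constant, and letting $z\to0$ shows that it equals $-\frac12\log3$.

(b) Applying \eqref{eq:dup} to the point $(0,1)$ of order $3$ gives $G(0)=\frac13\log2$. As $R(-1)=-1$, part (a) gives $G(-1)=\frac14\log3$.

On $0<s\leq\sqrt3\,\omega/2$, the second derivative of $\widetilde{G}(s)$ is $\eta+\wp(s)$, which is strictly decreasing. So the first derivative is strictly concave. It vanishes at $s=\omega/\sqrt3$ and at $s=\sqrt3\,\omega/2$, because these points of $\bbC/L$ are fixed by non-trivial rotations. Hence it is negative before the first point and positive between the two. The minimum is thus at the first point, where $\tau=0$.

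On $0<s\leq\omega/2$, the second derivative of $\widetilde{G}(is)$ is $\eta-\wp(is)>0$. The first derivative vanishes at $s=\omega/2$, where $\tau=-1$.
\end{proof}

\begin{lemma}
\label{lem:F}
We have $F(\tau)\geq\kappa_{+}$ for all complex $\tau\neq0,-1$. Moreover, \eqref{eq:kappa} holds.
\end{lemma}

\begin{proof}
Put $\widetilde{F}(z)=F(\wp(z)^{3})$ and $\Theta=-\frac12\sigma^{6}\wp\wp'$, so that $\widetilde{F}=\frac{\eta}{2}|z|^{2}-\frac16\log|\Theta|$. The zeros of $\Theta$ are simple and form the set $\frac12L\cup\frac{1}{\sqrt{-3}}L$. Since $\Theta(z)/z$ is an entire function of $z^{6}$ of order $1/3$,
\[
\Theta(z)=z\prod_{\rho}\left(1-z^{6}/\rho^{6}\right),
\]
where $\rho$ runs over the non-zero zeros modulo sixth roots of unity. We have $\omega^{6}=205.206\ldots$ and $\zeta_{\bbQ(\sqrt{-3})}(3)=4\pi^{3}\zeta(3)/(81\sqrt3)=1.0626\ldots$, so
\[
\sum_{\rho}|\rho|^{-6}=(64+27-1)\,\omega^{-6}\zeta_{\bbQ(\sqrt{-3})}(3)<\tfrac12.
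\]
The two values of $\rho^{6}$ nearest to $0$ are $-\omega^{6}/64$ and $\omega^{6}/27$. The others contribute less than $0.023$ to this sum.

Write $r=|z|^{6}$. Every point of $\bbC/L$ has a representative with $r\leq\omega^{6}/27<7.61$. The first two factors of the product together have modulus at most
\[
1+0.181r+0.0411r^{2}\leq1+\frac{r}{4}+\frac{r^{2}}{32}+\frac{r^{3}}{384}\leq e^{r/4}.
\]
Hence $\log|\Theta(z)/z|\leq0.273r$ and
\[
\widetilde{F}(z)\geq\frac{\eta}{2}r^{1/3}-\frac{1}{36}\log r-0.0455r.
\]
The right side is concave for $r\geq1/8$, and it exceeds $0.2$ at both $r=1/8$ and $r=7.61$. So $\widetilde{F}>0.2$ in this range.

Now let $r\leq1/8$. Then
\begin{equation}
\label{eq:series}
\widetilde{F}(z)=\frac{\eta}{2}|z|^{2}-\frac16\log|z|+\sum_{n\geq1}\frac{a_{n}}{6n}\operatorname{Re}\left(z^{6n}\right),
\qquad a_{n}=\sum_{\rho}\rho^{-6n}.
\end{equation}
The $a_{n}$ are real and $|a_{n}|\leq\frac12 3^{1-n}$. The expansions $\sigma=z+z^{7}/210+\cdots$ and $\wp=z^{-2}-z^{4}/7+\cdots$ give $a_{1}=-6/35$. If $z^{6}=re^{i\theta}$, then $1-\cos n\theta\leq n^{2}(1-\cos\theta)$ yields
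\[
\widetilde{F}(z)-\widetilde{F}(|z|)\geq\frac{r}{6}(1-\cos\theta)\left(\frac{6}{35}-\frac12\sum_{n\geq2}n\,24^{1-n}\right)\geq0.
\]
The first assertion will follow once we find a value of $\widetilde{F}$ below $0.2$.

Let $\phi_{+}(s)=\widetilde{F}(s)$ and $\phi_{-}(s)=\widetilde{F}(is)$. As $\sum(6n-1)|a_{n}|8^{-n}<1/6$, we have $\phi_{\pm}''\geq\eta$ for $0<s^{6}\leq1/8$. Take $s_{0}=(6\eta)^{-1/2}$. Then $s_{0}^{6}=0.019901\ldots$, and the first two terms of \eqref{eq:series} sum to $(1+\log6\eta)/12=0.192138\ldots$. The terms with $n\geq2$ contribute less than $6\cdot10^{-6}$. Therefore
\[
|\phi_{+}(s_{0})-0.191570|<7\cdot10^{-6},\qquad
|\phi_{-}(s_{0})-0.192707|<7\cdot10^{-6}.
\]
Also $|s_{0}\phi_{\pm}'(s_{0})|\leq\sum|a_{n}|s_{0}^{6n}<0.0035$. By convexity,
\[
0\leq\phi_{\pm}(s_{0})-\kappa_{\pm}\leq\frac{\phi_{\pm}'(s_{0})^{2}}{2\eta}<3(0.0035)^{2}<3.7\cdot10^{-5},
\]
and \eqref{eq:kappa} follows.
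\end{proof}

\subsection{Arbitrary $j$}

\begin{lemma}
\label{lem:arch}
We have $\lh_{\infty}(P)=H_{\infty}+\frac12\mathbf{B}_{2}(t)\log^{+}|j|+O(1)$.
\end{lemma}

\begin{proof}
We may rescale the equation over $\bbC$. The equations with $\|E\|_{\infty}=1$ and $|j|$ bounded form a compact family on which $\lh_{\infty}-H_{\infty}$ is continuous, so assume that $|j|$ is large.

Write $E(\bbC)=\bbC^{*}/q^{\bbZ}$ with $|q|\asymp|j|^{-1}$, and represent $\pm P$ by $u$ with $|q|^{1/2}\leq|u|\leq1$. The standard $q$-expansions allow us to take
\[
A=-\frac{1}{48}+O(|q|),\quad B=\frac{1}{864}+O(|q|),\quad
x=\frac{1}{12}+\frac{u}{(1-u)^{2}}+O\left(|q|^{1/2}\right).
\]
Then $\mu=1/12+O(|q|)$, so $\max\{|\xi-1|,|q|^{1/2}\}\asymp|u|/|1-u|^{2}$. It follows that $|j|^{-t}\asymp|u|$ and $H_{\infty}=-\log|1-u|+O(1)$. It remains to compare this with \cite[Theorem~VI.3.4]{Silv3}, which gives
\[
\lh_{\infty}(P)=-\frac12\mathbf{B}_{2}\left(\frac{\log|u|}{\log|q|}\right)\log|q|-\log|1-u|+O(1).\qedhere
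\]
\end{proof}

\section{Nonarchimedean Estimates}

\subsection{$j=0$ over a number field}

\begin{lemma}
\label{lem:local}
Let $v$ be a finite place of $\bbK$ and let $P\in E_{b}(\bbK)$ have infinite order.

\noindent
{\rm (a)} We have
\[
\lh_{v}(P)=
\begin{cases}
\frac16\log^{+}|\tau/4|_{v} & \text{if $v\nmid3$,}\\
\frac16\log^{+}\left(|\tau+1|_{v}/|3|_{v}^{3/2}\right) & \text{if $v\mid3$.}
\end{cases}
\]
{\rm (b)} If $\Delta_{v}$ is the discriminant of a minimal equation at $v$, then
\[
\lh_{v}(P)-\tfrac{1}{36}\log\left|\tau^{2}(\tau+1)^{3}\right|_{v}\geq-\tfrac{1}{72}\log\left|2^{8}3^{3}\Delta_{v}\right|_{v}.
\]
\end{lemma}

\begin{proof}
(a) We may extend the field and rescale. If $v\nmid3$, take $b=1/4$. The curve is then $Y^{2}+Y=x^{3}$, which has good reduction, and $x^{3}=\tau/4$. If $v\mid3$, take $b=c^{3}$ with $3c^{2}=1$ and put $X=x+c$. The equation $y^{2}=X^{3}-3cX^{2}+X$ has good reduction, $\frac12\log^{+}|X|_{v}=\frac13\log^{+}|y|_{v}$, and $y^{2}=b(\tau+1)$. In both cases \eqref{eq:tate} gives the result.

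(b) For any $u\in\bbK^{*}$, scaling by $xy/(bu)$ replaces $b$ by $\tau^{2}(\tau+1)^{3}/u^{6}$ and $P$ by
\[
(x_{0},y_{0})=\left(\tau(\tau+1)/u^{2},\ \tau(\tau+1)^{2}/u^{3}\right).
\]
Moving this point to the origin gives $Y^{2}+2y_{0}Y=X^{3}+3x_{0}X^{2}+3x_{0}^{2}X$. This equation is integral if $2y_{0}$ and $3x_{0}^{2}$ are, and then $|\Delta_{v}|_{v}\geq|432\tau^{4}(\tau+1)^{6}/u^{12}|_{v}$. So it suffices to find such a $u$ with
\[
|u|_{v}\leq|12|_{v}^{1/2}\exp\left(6\lh_{v}(P)\right).
\]
By (a), the following choices have both properties.
\[
\begin{array}{|l|c|c|c|}\hline
\text{case} & u & x_{0} & y_{0}\\ \hline
v\nmid3,\ |\tau|_{v}\leq|4|_{v} & 2 & \tau(\tau+1)/4 & \tau(\tau+1)^{2}/8\\
v\nmid3,\ |\tau|_{v}>|4|_{v} & \tau/2 & 4+4/\tau & x_{0}^{2}/2\\
v\mid3,\ |\tau+1|_{v}\leq|3|_{v}^{3/2} & 3 & \tau(\tau+1)/9 & \tau(\tau+1)^{2}/27\\
v\mid3,\ |\tau+1|_{v}>|3|_{v}^{3/2} & (\tau+1)/3 & 9-9/(\tau+1) & 3x_{0}\\ \hline
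\end{array}
\]
\end{proof}

\subsection{$j=0$ over $\bbQ$}

Let $b$ and $P$ be as in Theorem~\ref{thm:mordell}, and write $(e_{p},\alpha_{p},\beta_{p})$ for the orders at $p$ of $(b,x,y)$. Define $\nu_{p}(P)$ by
\[
\lh_{p}(P)=-\nu_{p}(P)\log p-\tfrac{1}{12}\log\left|432b^{2}\right|_{p}.
\]
The next lemma recasts the local computations of \cite[Section~4]{VY}.

\begin{lemma}
\label{lem:nu}
The following upper bounds hold.
\[
\begin{array}{|c|l|c|c|l|}\hline
 & \text{\rm quantity} & p=2 & p=3 & p>3\\ \hline
{\rm (a)} & \nu_{p}(P) & 1 & 3/4 & 0 \text{ \rm if } c_{p}=1\\
{\rm (b)} & \nu_{p}([2]P) & 1 & 2/3 & 0 \text{ \rm if } c_{p}\mid4\\
{\rm (c)} & \nu_{p}(P)-\alpha_{p}/3 & 1/3 & 5/12 & 0 \text{ \rm if } c_{p}\mid3\\
{\rm (d)} & \nu_{p}(P)-(\alpha_{p}+\beta_{p})/6 & 1/3 & 1/6 & 0\\ \hline
\end{array}
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:local}(a) gives
\[
\nu_{p}(P)=\min\left\{\frac{\alpha_{p}}{2},\frac{e_{p}+\ord_{p}(4)}{6}\right\}\quad(p\neq3),
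\qquad
\nu_{3}(P)=\min\left\{\frac{\beta_{3}}{3},\frac{e_{3}}{6}+\frac14\right\},
\]
and \eqref{eq:dup} gives $\nu_{p}([2]P)=4\nu_{p}(P)-\beta_{p}-\ord_{p}(2)$.

If $\alpha_{p}<0$ or $\alpha_{p}=\beta_{p}=0$, then $\beta_{p}=3\alpha_{p}/2$ and $\nu_{p}(P)=\alpha_{p}/2$, so all four quantities are at most $0$. Since $y^{2}=x^{3}+b$ and $e_{p}\leq5$, the remaining possibilities are these.
\[
\begin{array}{|c|c|c|c|}\hline
(e_{p},\alpha_{p},\beta_{p}) & \nu_{2}(P) & \nu_{3}(P) & \nu_{p}(P),\ p>3\\ \hline
(0,0,\geq1) & 0 & 1/4 & 0\\
(0,\geq1,0) & 1/3 & 0 & 0\\
(2,1,1) & 1/2 & 1/3 & 1/3\\
(2,\geq2,1) & 2/3 & 1/3 & 1/3\\
(3,1,2) & 1/2 & 2/3 & 1/2\\
(3,1,\geq3) & 1/2 & 3/4 & 1/2\\
(4,\geq2,2) & 1 & 2/3 & 2/3\\ \hline
\end{array}
\]
In a row with $e_{p}>0$ and $p>3$, the point $P$ has singular reduction, so $c_{p}>1$. The Kodaira types for $e_{p}=2,3,4$ are $IV$, $I_{0}^{*}$, $IV^{*}$. Thus $c_{p}=3$ if $e_{p}\in\{2,4\}$, and $c_{p}\in\{2,4\}$ if $e_{p}=3$. The bounds can now be read from the table.
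\end{proof}

\subsection{Arbitrary $j$}

\begin{lemma}
\label{lem:nonarch}
{\rm (a)} We have $\sum_{p}\lh_{p}(P)=\sum_{p}H_{p}+O(\cE)$.

\noindent
{\rm (b)} If $y\neq0$, then
\[
\frac{1}{12}\log\left|\cD_{E/\bbQ}\right|\leq\sum_{p}\left(H_{p}+\Gamma_{p}+\log\frac{\|P\|_{p}^{3/2}}{|y|_{p}}\right)+O(\cE).
\]
\end{lemma}

\begin{proof}
Since $j$ and $j-1728$ are $A^{3}/\Delta$ and $B^{2}/\Delta$ up to fixed units of $\bbZ[1/6]$,
\begin{equation}
\label{eq:Edelta}
\log\left(\|E\|_{p}^{6}/|\Delta|_{p}\right)=\log^{+}|j|_{p}+O(\ord_{p}(6)).
\end{equation}
For (a), rescale over an extension of $\bbQ_{p}$ so that $\|E\|_{p}=1$, and apply \eqref{eq:tate}.

For (b), choose $A,B\in\bbZ$ so that $\delta=\min\{\ord_{p}(A)/4,\ord_{p}(B)/6\}<1$ for every $p$. We have $|\cD_{E/\bbQ}|\leq|\Delta|$ and $\|E\|_{p}=p^{-2\delta}$. The three terms at $p$ in (b) are non-negative, so by \eqref{eq:Edelta} it suffices to show that one of them is at least $\delta\log p$.

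If $\ord_{p}(x)<2\delta$, then $2\ord_{p}(y)=3\ord_{p}(x)$. So $\ord_{p}(x)$ is even and hence at most $0$, which gives $H_{p}\geq\delta\log p$.

If $\ord_{p}(x)\geq2\delta$ and $4\delta\in\bbZ$, the third term is $(\ord_{p}(y)-3\delta)\log p$. The factor in brackets is non-negative and congruent to $\delta$ modulo $1$, so it is at least $\delta$.

If $\ord_{p}(x)\geq2\delta$ and $4\delta\notin\bbZ$, then $\ord_{p}(x)>2\delta$ and $\ord_{p}(A)>4\delta$. Therefore $2\ord_{p}(y)=\ord_{p}(B)=6\delta$, and $3\delta\in\bbZ$. Now
\[
\Gamma_{p}/\log p=\min\{\ord_{p}(x)-2\delta,\ 2\ord_{p}(A)-8\delta\}
\]
is positive and congruent to $\delta$ modulo $1$, so it too is at least $\delta$.
\end{proof}

\section{Proof of Theorems~\ref{thm:mordell} and~\ref{thm:fields}}

Here we prove the inequalities; their sharpness is shown in Section~\ref{sect:sharp}.

\subsection{Theorem~\ref{thm:mordell}}

Summing the local heights of $P$ and of $[2]P$ gives
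\begin{align}
\label{eq:id-a}
\hh(P)&=\tfrac16\log|b|+G(\tau)-\sum_{p}\nu_{p}(P)\log p,\\
\label{eq:id-b}
4\hh(P)&=\tfrac16\log|b|+G(\tau([2]P))-\sum_{p}\nu_{p}([2]P)\log p.
\end{align}
We also have $\sum\alpha_{p}\log p=\frac13\log|b\tau|$ and $\sum\beta_{p}\log p=\frac12\log|b(\tau+1)|$. With Lemma~\ref{lem:G}(a), these turn \eqref{eq:id-a} into
\begin{align}
\label{eq:id-c}
\hh(P)&=\tfrac{1}{18}\log|b|+\tfrac13G(R(\tau))+\tfrac16\log3-\sum_{p}\left(\nu_{p}(P)-\frac{\alpha_{p}}{3}\right)\log p,\\
\label{eq:id-d}
\hh(P)&=\tfrac{1}{36}\log|b|+F(\tau)-\sum_{p}\left(\nu_{p}(P)-\frac{\alpha_{p}+\beta_{p}}{6}\right)\log p.
\end{align}
Under the hypotheses of parts (a)--(d), Lemma~\ref{lem:nu} bounds the four sums above by
\[
\log2+\tfrac34\log3,\quad \log2+\tfrac23\log3,\quad
\tfrac13\log2+\tfrac{5}{12}\log3,\quad \tfrac13\log2+\tfrac16\log3.
\]
Part (d) now follows from the definition of $\kappa_{\pm}$, and parts (a) and (b) from Lemma~\ref{lem:G}(b). That lemma also gives part (c), because
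\[
R(\tau)+1=-\frac{(\tau+1)(\tau-8)^{2}}{27\tau^{2}}
\]
has the sign of $-b$. The inequalities in (a)--(c) are strict, since equality in Lemma~\ref{lem:G}(b) occurs only at torsion points.

\subsection{Theorem~\ref{thm:fields}}

Write $E=E_{b}$ with $b\in\bbK^{*}$. By the product formula, we may subtract $\frac{1}{36}\log|\tau^{2}(\tau+1)^{3}|_{v}$ from each $\lh_{v}(P)$ without changing $\hh(P)$. At an infinite place the result is at least $\kappa_{+}-\frac{1}{12}\log432$, by Lemma~\ref{lem:F}. Using Lemma~\ref{lem:local}(b) at the finite places, we obtain
\[
\hh(P)\geq\frac{\log\cN_{\bbK/\bbQ}(\cD_{E/\bbK})}{72[\bbK:\bbQ]}+\frac{\log(2^{8}3^{3})}{72}+\kappa_{+}-\frac{\log432}{12},
\]
which is the stated bound.

\section{Proof of Theorem~\ref{thm:integral}}

\subsection{Consequences of the product formula}

We say that a non-zero $f\in\bbZ[x,A,B]$ has \emph{type} $(d,N,\ell)$, where $\ell\geq0$, if each of its monomials $x^{i}A^{i'}B^{i''}$ satisfies
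\[
i+2i'+3i''=d,\qquad i\leq N,\qquad i+i'/2\geq\ell.
\]
Put $f^{*}(X,Y)=f(1+X,-3(1+Y),2(1+Y))$; this polynomial is also non-zero. For $t>0$, let $w_{t}(f)$ be the least value of $rt+s$ over the monomials $X^{r}Y^{s}$ of $f^{*}$. Set $w_{0}(f)=0$.

When $t>0$, we have $|\xi-1|\leq|j|^{-t}$ and $\|P\|_{\infty}\asymp\|E\|_{\infty}\asymp|A|^{1/2}\asymp|\mu|$. Hence
\begin{equation}
\label{eq:small}
\Gamma_{\infty}=O(1),\qquad |f(x,A,B)|\ll_{f}\|E\|_{\infty}^{d}|j|^{-w_{t}(f)}\qquad(t>0).
\end{equation}

\begin{lemma}
\label{lem:liouville}
If $f$ has type $(d,N,\ell)$ and $f(x,A,B)\neq0$, then
\[
w_{t}(f)J+\ell\,\Gamma\leq2NH+\frac{d}{6}J+O_{f}(\cE).
\]
\end{lemma}

\begin{proof}
At each place, every monomial of $f$ has absolute value at most $\|E\|_{v}^{d}\exp(2NH_{v}-\ell\Gamma_{v})$. This is clear if $\Gamma_{v}=0$. If $\Gamma_{v}>0$, it follows from $\|P\|_{v}=\|E\|_{v}$, $|x|_{v}\leq\|E\|_{v}e^{-\Gamma_{v}}$ and $|A|_{v}\leq\|E\|_{v}^{2}e^{-\Gamma_{v}/2}$. Now apply the product formula, using \eqref{eq:small} at infinity if $t>0$.
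\end{proof}

The polynomials
\begin{align*}
f_{2}&=x^{3}+Ax+B,\\
f_{3}&=3x^{4}+6Ax^{2}+12Bx-A^{2},\\
f_{4}&=x^{6}+5Ax^{4}+20Bx^{3}-5A^{2}x^{2}-4ABx-A^{3}-8B^{2}
\end{align*}
vanish only at points of order $2$, $3$ and $4$. Their types are $(3,3,0)$, $(4,4,1)$ and $(6,6,0)$, and
\begin{align*}
f_{2}^{*}(X,0)&=X^{2}(X+3), & f_{3}^{*}(X,0)&=3X^{3}(X+4),\\
f_{4}^{*}(X,0)&=X^{5}(X+6), & f_{4}^{*}(0,Y)&=Y^{2}(27Y+28).
\end{align*}
For $0\leq t\leq1/2$, it follows that
\begin{equation}
\label{eq:orders}
w_{t}(f_{2})\geq2t,\qquad w_{t}(f_{3})\geq\min\{3t,1\},\qquad w_{t}(f_{4})\geq\min\{5t,1+t\}.
\end{equation}

Lemmas~\ref{lem:arch} and~\ref{lem:nonarch}(a) give
\begin{equation}
\label{eq:height}
\hh(P)=H+\tfrac12\mathbf{B}_{2}(t)J+O(\cE).
\end{equation}
The sum of $\log(\|P\|_{v}^{3/2}/|y|_{v})$ over all places is $3H+J/4$. Its archimedean term is at least $tJ-O(\cE)$: this is clear for $t=0$, and otherwise follows from \eqref{eq:small} with $f=f_{2}$. So Lemma~\ref{lem:nonarch}(b) gives
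\[
\tfrac{1}{12}\log\left|\cD_{E/\bbQ}\right|\leq4H+\Gamma+\left(\tfrac14-t\right)J+O(\cE).
\]
Combining this with \eqref{eq:height}, we see that $16\hh(P)-\frac{1}{12}\log|\cD_{E/\bbQ}|\geq\Phi-O(\cE)$, where
\[
\Phi=12H-\Gamma+g(t)J,\qquad g(t)=8t^{2}-7t+\tfrac{13}{12}.
\]
Thus part (a) reduces to showing that $\Phi/\cE$ is bounded below.

Add the inequality of Lemma~\ref{lem:liouville} for $f_{3}$ to one third of that for $f_{4}$. By \eqref{eq:orders}, the result is
\begin{equation}
\label{eq:g1}
\Phi\geq g_{1}(t)J-O(\cE),\qquad
12g_{1}(t)=
\begin{cases}
(4t-1)(24t-1) & \text{if $0\leq t\leq\frac14$,}\\
(4t-1)(24t-5) & \text{if $\frac14\leq t\leq\frac13$,}\\
96t^{2}-80t+17 & \text{if $\frac13\leq t\leq\frac12$.}
\end{cases}
\end{equation}
The function $g_{1}$ is Lipschitz, and it is negative only for $1/24<t<1/4$.

\subsection{Sequences of curves and points}

Call a sequence of pairs $(E,P)$, with $P$ of infinite order, \emph{admissible} if $J/\cE\to\infty$ and $t$ tends to a limit $t_{0}$. Along such a sequence $\log|j|\sim J\to\infty$, so all but finitely many terms define points $(\xi,k)$ of the plane. We call the sequence \emph{generic} if no algebraic curve contains infinitely many of these points.

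\begin{lemma}
\label{lem:generic}
For a generic admissible sequence and $a\in\{0,1/6\}$,
\[
\liminf\frac{12H-6a\Gamma}{J}\geq3t_{0}-\frac12-2a^{2}.
\]
\end{lemma}

\begin{proof}
Fix $\epsilon>0$, let $N$ be large and put $d=\lceil(\frac12+3t_{0}+2a^{2}+\epsilon)N\rceil$. The number of monomials $x^{i}A^{i'}B^{i''}$ of weight $d$ with $i\leq N$ is at least
\[
\sum_{i=0}^{N}\left(\frac{d-i}{6}-1\right)=\frac{dN}{6}-\frac{N^{2}}{12}+O(N).
\]
As $i$ determines $i'$ modulo $3$, at most $a^{2}N^{2}/3+O(N)$ of them have $i+i'/2<aN$. So at least $(t_{0}/2+\epsilon/6)N^{2}+O(N)$ monomials have type $(d,N,aN)$.

The requirement $w_{t_{0}}(f)\geq t_{0}N$ imposes at most $t_{0}N^{2}/2+O(N)$ linear conditions over $\bbQ$. For large $N$, some $f$ of type $(d,N,aN)$ therefore satisfies it. By genericity, $f$ vanishes at only finitely many terms of the sequence. Also $\liminf w_{t}(f)\geq t_{0}N$, by continuity if $t_{0}>0$ and trivially otherwise. Lemma~\ref{lem:liouville} now gives
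\[
\liminf\frac{12H-6a\Gamma}{J}\geq6t_{0}-\frac{d}{N}.
\]
Let $N\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{lemma}
\label{lem:curve}
An admissible sequence that is not generic has a subsequence with the following properties, for some integers $n\geq1$ and $m$ and some real $\gamma$.

\noindent
{\rm (a)} $12H/J\to m/n$ and $\Gamma/J\to\gamma/n$.

\noindent
{\rm (b)} $t=t_{0}+O(1/J)$, and either $t_{0}=1/2$ or $nt_{0}\in\bbZ$.

\noindent
{\rm (c)} If $n\geq2$, then
\[
m\geq3nt_{0}-\frac{n}{2}+\frac{3}{n-1}\max\left\{0,\frac32\gamma^{2}-\gamma\right\}.
\]
\end{lemma}

\begin{proof}
We may assume that all the points $(\xi,k)$ are smooth points of one geometrically irreducible curve. Having infinitely many rational points, this curve is defined over $\bbQ$. Let $\cC$ be its smooth projective model. The function $k$ is non-constant on $\cC$, and we let $n$ be its degree.

(a) Let $d_{1}$ and $d_{2}$ be the degrees of the pullbacks of a line under the maps $(\xi^{6}:k^{3}:k^{2})$ and $(\xi^{4}:k\xi:k^{2})$ from $\cC$ to the projective plane. On a curve, the ratio of two Weil heights tends to the ratio of the degrees \cite[Proposition~B.3.5]{HS2}. By \eqref{eq:weil}, part (a) holds with $m=d_{1}-n$ and $\gamma=\frac23d_{1}-d_{2}$.

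(b) We use Runge's argument (see \cite[Section~9.6]{BG}). Pass to a subsequence converging in $\cC(\bbC)$ to a point $Q$, which is necessarily a pole of $j=1728k/(k-1)$. Suppose that some pole of $j$ is not Galois conjugate to $Q$. By Riemann--Roch, there is a non-constant $\psi\in\bbQ(\cC)$ whose poles all lie in the Galois orbit of that pole. After multiplying by an integer, $\psi$ is integral over $\bbZ[j]$. Along the sequence, the values of $\psi$ are bounded and their denominators divide a fixed power of $\den(j)$. Hence $J\ll h(\psi)+1\ll\cE$, a contradiction.

So the poles of $j$, which are the zeros of $k-1$, are all conjugate. The ratio
\[
t'=\ord_{Q}(\xi-1)/\ord_{Q}(k-1)
\]
is therefore the same at all of them (we allow $t'=+\infty$ if $\xi=1$ identically). Expanding at $Q$ shows that $t_{0}=\max\{0,\min\{t',1/2\}\}$ and $t=t_{0}+O(1/J)$. If $0<t_{0}<1/2$, then $nt_{0}$ is the sum of the orders of $\xi-1$ at these points, so it is an integer.

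(c) Let $\xi_{1},\ldots,\xi_{n}$ be the conjugates of $\xi$ over $\bbC(k)$. For each place $w$ of $\bbC(k)$, extend $|\cdot|_{w}=e^{-\ord_{w}}$ to an algebraic closure. Define $\|E\|_{w}$, $H_{w,i}$ and $\Gamma_{w,i}$ by the formulae of Section~2 with $(x,A,B)=(\xi_{i},-3k,2k)$. Computing $d_{1}$ and $d_{2}$ place by place, as in \eqref{eq:weil}, gives
\[
\sum_{w}\log\|E\|_{w}=\frac16,\qquad \sum_{w,i}H_{w,i}=\frac{m}{12},\qquad \sum_{w,i}\Gamma_{w,i}=\gamma.
\]
If $|k|_{w}\geq1$, then $\|E\|_{w}=|A|_{w}^{1/2}$ and so $\Gamma_{w,i}=0$. Thus $\gamma=\sum\gamma_{i}$, where $\gamma_{i}$ is the value of $\Gamma_{w,i}$ at the place $k=0$. At that place $\|E\|_{w}=e^{-1/3}$ and $|A|_{w}=e^{-1}$, so $0\leq\gamma_{i}\leq2/3$.

For $i\neq l$, the ultrametric inequality gives
\[
\log|\xi_{i}-\xi_{l}|_{w}\leq\log\|E\|_{w}+2H_{w,i}+2H_{w,l}.
\]
At $k=0$ we may subtract $\min\{\gamma_{i},\gamma_{l}\}$ from the right side, because $|\xi_{i}|_{w}\leq\|E\|_{w}e^{-\gamma_{i}}$ whenever $\gamma_{i}>0$. At $k=1$ we may subtract $t_{0}$, because every $|\xi_{i}-1|_{w}\leq e^{-t_{0}}$ if $t_{0}>0$. The product formula for $\prod_{i\neq l}(\xi_{i}-\xi_{l})\in\bbC(k)^{*}$ now yields
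\[
0\leq n(n-1)\left(\frac16-t_{0}\right)+\frac{(n-1)m}{3}-\sum_{i\neq l}\min\{\gamma_{i},\gamma_{l}\}.
\]
The last sum is non-negative. It is also at least $\frac32\gamma^{2}-\gamma$, since $\min\{\gamma_{i},\gamma_{l}\}\geq\frac32\gamma_{i}\gamma_{l}$ for all $i$ and $l$, and the omitted diagonal terms sum to $\gamma$.
\end{proof}

\subsection{Proof of part (a)}

Suppose that $\Phi/\cE\to-\infty$ along some sequence. By \eqref{eq:g1}, $J/\cE\to\infty$, so we may take the sequence to be admissible. We shall twice use the identity
\begin{equation}
\label{eq:square}
g(t)+3t-\tfrac12=8\left(t-\tfrac14\right)^{2}+\tfrac{1}{12}.
\end{equation}

If the sequence is generic, then Lemma~\ref{lem:generic} with $a=1/6$ gives $\liminf\Phi/J\geq\frac{1}{12}-\frac{1}{18}>0$, a contradiction. So we may pass to a subsequence as in Lemma~\ref{lem:curve}. Since $t=t_{0}+O(1/J)$, inequality \eqref{eq:g1} gives $\Phi\geq g_{1}(t_{0})J-O(\cE)$. Hence $0<t_{0}<1/4$. It follows that $T=nt_{0}$ is a positive integer and that $n\geq4T+1\geq5$.

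Dividing $\Phi<0$ by $J$ and passing to the limit, we get
\begin{equation}
\label{eq:gamma}
\gamma\geq m+ng(t_{0}).
\end{equation}
With Lemma~\ref{lem:curve}(c) and \eqref{eq:square}, this gives
\[
\frac{n}{12}+\frac{(n-4T)^{2}}{2n}\leq\gamma-\frac{3}{n-1}\left(\frac32\gamma^{2}-\gamma\right)
\leq\frac13+\frac{n-1}{18}+\frac{1}{2(n-1)},
\]
the right side being the maximum of the middle expression over $\gamma\in\bbR$. Equivalently,
\[
n+\frac{18(n-4T)^{2}}{n}\leq10+\frac{18}{n-1}.
\]
If $n-4T\geq2$, the left side exceeds $16$, while the right side is at most $14.5$. So $n=4T+1$. The inequality also fails for $n\geq13$, and two cases remain.

\medskip
{\sc Case} $n=5$, $t_{0}=1/5$. Lemma~\ref{lem:curve}(c) gives $m\geq1/2$, so $m\geq1$. Lemma~\ref{lem:liouville} for $f_{3}$ gives $\gamma\leq\frac23m+\frac13$ in the limit. But \eqref{eq:gamma} says that $\gamma\geq m+\frac{1}{60}$. Together these force $m<1$, a contradiction.

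\medskip
{\sc Case} $n=9$, $t_{0}=2/9$. Lemma~\ref{lem:curve}(c) gives $m\geq3/2$, and \eqref{eq:gamma} says that $\gamma\geq m-\frac{25}{36}$. Here we need one more polynomial. Put
\begin{align*}
V&=27f_{2}^{2}-4A^{3}-27B^{2},\\
W&=-3x^{5}-10Ax^{3}-30Bx^{2}+5A^{2}x+2AB,\\
S&=25f_{2}f_{3}^{2}+33xW^{2}+5VW.
\end{align*}
The types of $V$ and $W$ are $(6,6,3/2)$ and $(5,5,1/2)$, so $S$ has type $(11,11,2)$. The coefficient of $x^{11}$ in $S$ is $225+297-405=117\neq0$. Therefore $S(x,A,B)=0$ implies $H=O(1)$. As $m>0$, this happens for only finitely many terms of the sequence.

We have $V^{*}=27(f_{2}^{*})^{2}+108Y(1+Y)^{2}$, while
\[
W^{*}(X,0)=-3X^{4}(X+5),\qquad W^{*}(0,Y)=3Y(11Y+12).
\]
Give $X$ weight $1$ and $Y$ weight $4$. The parts of lowest weight of $f_{2}^{*}$, $f_{3}^{*}$, $V^{*}$ and $W^{*}$ are then $3X^{2}$, $12X^{3}$, $243X^{4}+108Y$ and $36Y-15X^{4}$. That of $S^{*}$ is
\[
10800X^{8}+33\left(36Y-15X^{4}\right)^{2}+5\left(243X^{4}+108Y\right)\left(36Y-15X^{4}\right)=62208Y^{2}.
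\]
Every other monomial $X^{r}Y^{s}$ of $S^{*}$ has $r+4s\geq9$, and hence $2r/9+s\geq2$. So $w_{2/9}(S)=2$. In the limit, Lemma~\ref{lem:liouville} gives
\[
18+2\gamma\leq\frac{11}{6}m+\frac{33}{2},\qquad\text{that is,}\qquad \gamma\leq\frac{11}{12}m-\frac34.
\]
Since $m>0$, this contradicts $\gamma\geq m-\frac{25}{36}$. Part (a) is proved.

\subsection{Proof of part (b)}

If (b) fails for some $\epsilon$, there is a sequence along which $((\frac{1}{96}-\epsilon)J-\hh(P))/\cE\to\infty$. As $\hh(P)\geq0$, we may take it to be admissible. We claim that, along a subsequence,
\[
\liminf 12H/J\geq3t_{0}-\tfrac12.
\]
In the generic case, this is Lemma~\ref{lem:generic} with $a=0$. Otherwise it follows from Lemma~\ref{lem:curve}(c), unless $n=1$. If $n=1$, then $t_{0}\in\{0,1/2\}$. The claim is trivial for $t_{0}=0$, and for $t_{0}=1/2$ it is Lemma~\ref{lem:liouville} for $f_{2}$. Now \eqref{eq:height} gives the contradiction
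\[
\liminf\frac{\hh(P)}{J}\geq\frac{t_{0}}{4}-\frac{1}{24}+\frac12\mathbf{B}_{2}(t_{0})
=\frac12\left(t_{0}-\frac14\right)^{2}+\frac{1}{96}.
\]

\section{Sharpness of Results}
\label{sect:sharp}

\subsection{Theorem~\ref{thm:mordell}}

The families below are modelled on those of \cite[Section~7]{VY}. We keep two parameters, so that $\tau$ can approach any real number while the required square-freeness is guaranteed.
\[
\begin{array}{|c|l|l|l|}\hline
\text{part} & b & P & (M,N)\\ \hline
\text{(a)} & 432(27n^{2}-4m^{3}) & (12m,108n) & (m^{3},9n^{2})\\
\text{(b)} & 432n^{3}(3n-4m^{3}) & (12mn,36n^{2}) & (m^{3},n)\\
\text{(c)} & 432m^{2}(27n^{2}-4m) & (12m,108mn) & (m,9n^{2})\\
\text{(d)} & 432m^{2}n^{3}(3n-4m) & (12mn,36mn^{2}) & (m,n)\\ \hline
\end{array}
\]
In each row $\tau=4M/(3N-4M)$. Suppose that $|m|,n>1$ and that
\begin{equation}
\label{eq:sqfree}
mn(3N-4M)\ \text{is square-free and prime to $6$.}
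\end{equation}
Then $b$ is sixth-power-free, and the triples $(e_{p},\alpha_{p},\beta_{p})$ are as follows.
\[
\begin{array}{|c|c|c|c|c|}\hline
\text{part} & p=2 & p=3 & p\mid m & p\mid n\\ \hline
\text{(a)} & (4,2,2) & (3,1,3) & (0,1,0) & (0,0,1)\\
\text{(b)} & (4,2,2) & (3,1,2) & (0,1,0) & (3,1,2)\\
\text{(c)} & (4,2,2) & (3,1,3) & (2,1,1) & (0,0,1)\\
\text{(d)} & (4,2,2) & (3,1,2) & (2,1,1) & (3,1,2)\\ \hline
\end{array}
\]
At all other primes $\alpha_{p}=\beta_{p}=0$ and $e_{p}\leq1$, so $c_{p}=1$. Thus the hypothesis on the $c_{p}$ holds, and the relevant bound of Lemma~\ref{lem:nu} is an equality at every prime.

The archimedean terms in \eqref{eq:id-a}--\eqref{eq:id-d} also attain the lower bounds that we used, on each closed half-line. For (b), this is because $[2]$ is surjective on the connected group $E_{b}(\bbR)$. For (c), it is because $R(-4)=0$ and $R(8)=-1$. By continuity, it remains to satisfy \eqref{eq:sqfree} with $m$ and $n$ arbitrarily large and with $M/N$ in a given compact interval of positive length avoiding $0$ and $3/4$.

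Let $\ell$ be a large prime. In (a), (b) and (d), fix $m=\pm\ell$ and let $n$ vary. In (c), fix $n=\ell$ and let $m$ vary. The free variable ranges over an interval of length $\asymp U$, where $U=\ell^{3/2},\ell^{3},\ell^{2},\ell$ in (a), (b), (c), (d) respectively. Restrict it to be $1$ modulo $6$ and discard the $o(U)$ multiples of $\ell$. The three factors in \eqref{eq:sqfree} are then pairwise coprime, prime to $6$ and of size $O(U^{2})$. For a prime $p\nmid6\ell$, at most three classes modulo $p^{2}$ make one of them divisible by $p^{2}$, and only primes $p\ll U$ can occur. The proportion of values lost is at most
\[
3\sum_{p\geq5}p^{-2}+O(1/\log U)<\tfrac12,
\]
so suitable values remain.

\subsection{Theorem~\ref{thm:fields}}

Take family (d) with $b>0$ and $F(\tau)\to\kappa_{+}$. At odd primes $\ord_{p}(\Delta)<12$, so $|\cD_{E/\bbQ}|\geq27b^{2}/256$. Therefore
\[
\hh(P)=\frac{\log b}{36}+F(\tau)-\frac{\log2}{3}-\frac{\log3}{6}
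\leq\frac{\log|\cD_{E/\bbQ}|}{72}+F(\tau)-\frac29\log2-\frac{5}{24}\log3.
\]
This proves sharpness over $\bbQ$. Over a fixed $\bbK$, the equations stay minimal above the unramified odd primes. So $\log\cN_{\bbK/\bbQ}(\cD_{E/\bbK})=[\bbK:\bbQ]\log|\cD_{E/\bbQ}|+O_{\bbK}(1)$, and $1/72$ cannot be increased.

\subsection{Proof of Theorem~\ref{thm:sharp}}

Suppose that $j\in\bbZ$, $|j|\to\infty$ and $\xi\to1$. Then $H_{\infty}=O(1)$, so \eqref{eq:Edelta} and \eqref{eq:height} give
\begin{equation}
\label{eq:example}
\hh(P)=\tfrac{1}{12}\log\den\left(x^{6}/\Delta\right)+\tfrac12\mathbf{B}_{2}(t)\log|j|+O(1).
\end{equation}
The proof of this formula does not assume that $P$ has infinite order.

(a) Let $r,s$ be positive integers with $r^{2}-3s^{2}=1$. Put $u=r^{2}+6rs+3s^{2}$, $v=r^{2}+2rs+3s^{2}$ and $d=r(r-s)$. Then $u^{2}+2=3v^{2}$ and
\[
u+5=6(r+2s)(r-s),\quad v+3=2(2r+3s)(r-s),\quad 2v-u+1=2d.
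\]
Take
\[
A=-d^{2}(u+1)(u+5),\quad B=\tfrac23d^{3}(u+4)(u+5)v,\quad P=\left(d(v+3),6d^{2}\right).
\]
The relation $u^{2}+2=3v^{2}$ gives $x^{3}+Ax+B=18d^{3}(2v-u+1)=36d^{4}$, so $P$ lies on the curve. For example, $(r,s)=(2,1)$ gives the point $(28,24)$ on $y^{2}=x^{3}-1920x+32384$. The same relation gives
\[
4A^{3}+27B^{2}=108d^{6}(u+5)^{2},\qquad j=-64(u+1)^{3}(u+5),
\]
and we have
\[
\xi-1=\frac{3(u-v+1)}{(u+4)v}.
\]
Thus $j\in\bbZ$, $|j|\asymp r^{8}$ and $|\xi-1|\asymp r^{-2}$, so $t=1/4+O(1/\log r)$.

The number $x^{6}/\Delta$ is a fixed rational multiple of $(2r+3s)^{6}(r-s)^{4}/(r+2s)^{2}$. Its denominator is $\asymp r^{2}$, because $\gcd(r+2s,2r+3s)=1$ and $\gcd(r+2s,r-s)\mid3$. By \eqref{eq:example},
\[
\hh(P)=\left(\frac16-\frac{8}{96}\right)\log r+O(1)=\frac{1}{12}\log r+O(1)=\frac{1}{96}\log|j|+O(1).
\]

(b) Here $\Delta=-2^{8}3^{5}r^{6}(r-s)^{8}(r+2s)^{2}$, and no prime $p>3$ divides two of $r$, $r-s$ and $r+2s$. Apply the $abc$ conjecture to
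\[
r^{2}-3s^{2}=1,\qquad 3(r-s)^{2}-(r-3s)^{2}=2,\qquad (2r+3s)^{2}-3(r+2s)^{2}=1.
\]
It shows that each of these three numbers has radical $r^{1-o(1)}$. So the product of the primes dividing it exactly once is also $r^{1-o(1)}$. At such primes $p>3$ the equation is minimal, since $\ord_{p}(\Delta)<12$. Hence $\log|\cD_{E/\bbQ}|\sim16\log r$, and the ratio tends to $1/192$.

(c) For a large integer $z$, put $d=z(z-1)(3z-1)$ and take
\[
A=-3d^{2}(z^{2}-1),\quad B=d^{3}(z^{2}-1)(2z^{2}-1)/z,\quad P=\left(d(z-1),d^{2}/z\right).
\]
Then $P$ lies on the curve, and
\[
\Delta=-432z^{4}(z+1)^{2}(z-1)^{8}(3z-1)^{6},\quad j=6912z^{2}(1-z^{2}),\quad \xi-1=\frac{1-2z}{2z^{2}-1}.
\]
Again $t=1/4+O(1/\log z)$. The number $x^{6}/\Delta=-z^{2}(z-1)^{4}/(432(z+1)^{2})$ has denominator $\asymp z^{2}$, so \eqref{eq:example} gives $\hh(P)=\frac18\log z+O(1)$. Since $4\sum_{p\geq5}p^{-2}<1$, there are infinitely many $z$ for which $z(z^{2}-1)(3z-1)$ is divisible by no $p^{2}$ with $p>3$. For these, $\log|\cD_{E/\bbQ}|=20\log z+O(1)$ provided that the powers of $2$ and $3$ in $\Delta$ are bounded. We ensure this by running the same count over $z\equiv2\pmod{36}$. The ratio then tends to $1/160$.

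\begin{thebibliography}{99}

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{David} S. David, Points de petite hauteur sur les courbes elliptiques, \emph{J. Number Theory} \textbf{64} (1997), 104--129.

\bibitem{Elkies} N. D. Elkies, Points of low height on elliptic curves and surfaces I: Elliptic surfaces over $\mathbf{P}^{1}$ with small $d$, arXiv:math/0608593.

\bibitem{GS} R. Gross and J. H. Silverman, $S$-integer points on elliptic curves, \emph{Pacific J. Math.} \textbf{167} (1995), 263--288.

\bibitem{HS} M. Hindry and J. H. Silverman, The canonical height and integral points on elliptic curves, \emph{Invent. Math.} \textbf{93} (1988), 419--450.

\bibitem{HS2} M. Hindry and J. H. Silverman, \emph{Diophantine Geometry: An Introduction}, Springer, 2000.

\bibitem{Krir} M. Krir, \`A propos de la conjecture de Lang sur la minoration de la hauteur de N\'eron--Tate pour les courbes elliptiques sur $\bbQ$, \emph{Acta Arith.} \textbf{100} (2001), 1--16.

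\bibitem{Lang} S. Lang, \emph{Elliptic Curves: Diophantine Analysis}, Springer, 1978.

\bibitem{LW} C.-S. Lin and C.-L. Wang, Elliptic functions, Green functions and the mean field equations on tori, \emph{Ann. of Math.} \textbf{172} (2010), 911--954.

\bibitem{Petsche} C. Petsche, Small rational points on elliptic curves over number fields, \emph{New York J. Math.} \textbf{12} (2006), 257--268.

\bibitem{Silv1} J. H. Silverman, Lower bound for the canonical height on elliptic curves, \emph{Duke Math. J.} \textbf{48} (1981), 633--648.

\bibitem{Silv2} J. H. Silverman, The difference between the Weil height and the canonical height on elliptic curves, \emph{Math. Comp.} \textbf{55} (1990), 723--743.

\bibitem{Silv3} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Springer, 1994.

\bibitem{VY} P. Voutier and M. Yabuta, Lang's conjecture and sharp height estimates for the elliptic curves $y^{2}=x^{3}+b$, arXiv:1305.6560.

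\bibitem{Zhao} A. Zhao, Heights of rational points on Mordell curves, arXiv:2108.10953.

\end{thebibliography}

\end{document}
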